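\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sc}{\operatorname{Scal}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\piorb}{\pi_1^{\mathrm{orb}}}

\title[Invariant positive scalar curvature in cohomogeneity three]{The existence of invariant metrics of positive scalar curvature in cohomogeneity three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which effective actions of a compact connected Lie group on a closed orientable manifold, with cohomogeneity at most $3$, preserve a metric of positive scalar curvature. This includes every circle action on a closed orientable $4$-manifold. Outside the two cases treated by Lawson--Yau and by Wiemeler, an invariant metric exists if and only if a good $3$-orbifold, read off from the orders of the isotropy groups, has virtually free fundamental group. As an application, we decide which of the knotted circle actions on $S^4$ preserve such a metric.
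\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group acting smoothly and effectively on a closed connected manifold $M$. A basic problem in the study of scalar curvature, going back to B\'erard Bergery \cite{BB}, asks whether $M$ carries a $G$-invariant metric of positive scalar curvature (PSC); see the first question in \cite[Section 1]{Wie}. Averaging a metric over $G$ can destroy positivity, so the answer depends on the action as well as on the manifold.

If $G$ is non-abelian, the construction of Lawson--Yau \cite{LY} always gives an invariant PSC metric; see \cite[Section 1]{Han}. Wiemeler \cite[Theorem 1.1]{Wie} reached the same conclusion when $G$ is a torus and some circle subgroup has a fixed component of codimension two. At the other extreme, B\'erard Bergery \cite{BB} showed that a free torus action preserves a PSC metric exactly when its quotient admits one. Between these extremes there are index obstructions due to Lott \cite{Lott}, and existence theorems due to Hanke \cite{Han} and Wiemeler \cite{Wie} for circle actions in dimension at least $6$.

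The latter theorems rest on handle cancellation, which is not available in low cohomogeneity. Actions on $3$-manifolds are classified in Chow--Li \cite{CL}. In dimension four, circle actions of positive or nonnegative sectional curvature are understood through the work of Hsiang--Kleiner \cite{HK} and Grove--Wilking \cite{GW}. For scalar curvature, to our knowledge, no criterion has been available that covers circle actions on $4$-manifolds with isolated fixed points or with arbitrary exceptional orbits.

We give such a criterion for all actions of cohomogeneity three on orientable manifolds, in every dimension. Suppose that $G$ is a torus and that no circle subgroup has a fixed component of codimension two. Then $X=M/G$ is a closed orientable $3$-manifold, and the non-principal orbits form a graph $\Gamma\subset X$. Each edge of $\Gamma$ has a \emph{weight}, the order of its isotropy group. Call an embedded sphere in $X$ \emph{unbalanced} if it avoids the vertices and meets $\Gamma$ transversely, either in exactly one point, or in exactly two points of different weights. In the first case, erase the edge that it meets. In the second case, replace the weight of the heavier edge by that of the lighter one. Repeat until no unbalanced sphere is left. The result is a good $3$-orbifold $X^\flat$, which does not depend on the choices made (Lemma \ref{L:flat}).

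\begin{theorem}\label{T:main}
Let a compact connected Lie group $G$ act smoothly and effectively, with cohomogeneity $3$, on a closed connected orientable manifold $M$. Then $M$ admits a $G$-invariant metric of positive scalar curvature if and only if one of the following holds:
\begin{itemize}
\item[(i)] $G$ is non-abelian;
\item[(ii)] $G$ is a torus and some circle subgroup has a fixed component of codimension two;
\item[(iii)] neither {\rm (i)} nor {\rm (ii)} holds, and $\piorb(X^\flat)$ is virtually free.
\end{itemize}
\end{theorem}

Finite groups count as virtually free. Cohomogeneity at most $2$ is elementary (Remark \ref{R:low}), so the theorem answers the existence question for every non-trivial compact connected group acting on a closed orientable $4$-manifold. We do not treat disconnected groups or non-orientable manifolds.

The criterion already has content on the sphere. By Fintushel \cite{Fin} and Pao \cite{Pao}, for every knot $K\subset S^3$ and all coprime integers $2\le m<n$, there is a circle action on the standard $S^4$ with orbit space $S^3$ and $\Gamma=K$. Its two fixed points divide $K$ into arcs of weights $m$ and $n$.

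\begin{corollary}\label{C:sphere}
This action preserves a metric of positive scalar curvature if and only if the $m$-fold cyclic branched cover of every prime summand of $K$ is a spherical space form. For $m\ge3$ this means:
\begin{itemize}
\item $m=3$, and each prime summand is a $(2,\pm3)$ or $(2,\pm5)$ torus knot; or
\item $m\in\{4,5\}$, and each prime summand is a trefoil; or
\item $m\ge6$, and $K$ is trivial.
\end{itemize}
\end{corollary}

There are two difficulties in passing from free actions to Theorem \ref{T:main}. First, the orbit space need not be an orbifold, because the link of a singular orbit may be a teardrop or a spindle. Even when it is an orbifold, it may be bad, so that geometrization \cite{BLP,KL} does not apply. Second, the obstruction cannot be seen in covering spaces of $M$. In Corollary \ref{C:sphere}, for instance, $M$ is simply connected.

We deal with both by changing the weights on the orbit space. Positivity survives whenever a weight is lowered, whether or not the new weight divides the old one. This is a form of the principle that small cone angles carry positive curvature, as used by Li--Mantoulidis \cite{LM}, and it gives the obstruction. Raising a weight usually destroys positivity. We show that it is nevertheless possible along an edge on which a singular point can slide. Cutting along an unbalanced sphere creates such points, and an induction then gives existence. Bad $3$-orbifolds have been cut along bad spheres before, for topological purposes, by Lehman--Rieck \cite{LR}.

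\subsection{Outline}

In Section \ref{S:prelim} we introduce weighted spaces and collect the results that we quote. In Section \ref{S:reduction} we transfer the problem from $M$ to its orbit space. Section \ref{S:weights} contains the two lemmas on lowering and raising weights. In Section \ref{S:proof} we prove Theorem \ref{T:main}, and in Section \ref{S:four} we apply it to circle actions on $4$-manifolds.

\section{Preliminary}\label{S:prelim}

All manifolds and orbifolds are smooth and orientable. For $m,n\ge1$, we write $S^2(m,n)$ for the $2$-sphere with cone points of orders $m$ and $n$, where order $1$ means a regular point. An orbifold is \emph{good} if it is covered by a manifold. Equivalently, its local groups inject into its fundamental group. For a disconnected orbifold, conditions on the fundamental group are imposed on each component.

A metric on a compact manifold or orbifold with boundary is \emph{admissible} if it has positive scalar curvature and is a product near the boundary.

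\subsection{Weighted spaces}

\begin{definition}\label{D:weighted}
A \emph{weighted space} $X$ is a closed $3$-manifold, possibly disconnected, with a finite tame graph $\Gamma$ whose edges carry integer weights $w(e)\ge2$. Edges may be circles without vertices. We put $w=1$ outside $\Gamma$. Each vertex is of one of two kinds:
\begin{itemize}
\item a \emph{marked point}, of valence at most two, with link $S^2(m,n)$;
\item a \emph{triple point}, with link $S^2(2,2,2)$.
\end{itemize}
A marked point is \emph{balanced} if $m=n$. We denote by $X^\circ$ the compact orbifold obtained by removing a small open ball around each vertex. We call $X$ \emph{positive} if $X^\circ$ has an admissible metric.
\end{definition}

An edge whose weight is changed to $1$ is erased. A balanced marked point can be forgotten, and any point other than a vertex can be declared a balanced marked point. If all marked points are balanced, then $X$ is a closed orbifold, and its unbalanced spheres are exactly its orientable bad $2$-suborbifolds.

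We write $X'\le X$ if the two weighted spaces have the same underlying manifold and $w'\le w$ outside a finite set. An orbifold $O$ with $O\le X$ is a \emph{minorant} of $X$. The weight of a minorant is constant along each edge of $X$.

\begin{lemma}\label{L:orbit}
Let a torus $T$ act effectively, with cohomogeneity $3$, on a closed connected orientable manifold $M$. Suppose that no circle subgroup has a fixed component of codimension two. Then $M/T$ is a weighted space. Its marked points are the orbits with infinite isotropy, and each of these orbits has codimension four.
\end{lemma}

\begin{proof}
Let $H$ be an isotropy group, $j=\dim H$, and let $V$ be its slice. Since $T$ is abelian and connected, $H$ acts trivially on the tangent space of the orbit and embeds in $SO(V)$. Moreover $\dim V=3+j$.

If $j=0$, then $H$ is a finite abelian subgroup of $SO(3)$. Hence it is cyclic or equal to $\Z_2\times\Z_2$, and we obtain a regular point, a point of an edge, or a triple point.

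Suppose that $j\ge1$. Under the identity component $H_0$ we have $V=\R^a\oplus\C^b$, where the $b$ characters are non-trivial and span a lattice of rank $j$. If $b=j$, some circle in $H_0$ acts non-trivially on only one factor $\C$, which is excluded. Thus $2j+2\le 2b\le 3+j$, which forces $j=1$ and $V=\C^2$. Choose the complex structure so that both weights of $H_0$ are positive. The group $H$ preserves it, and is diagonalizable because it is abelian. Therefore $S^3/H$ is a sphere whose only possible cone points are the images of the two coordinate circles.
\end{proof}

\subsection{Surgery and gluing}

We use two standard facts about a compact group $H$ acting by isometries. They are due to Gromov--Lawson \cite{GL}. For the equivariant neck construction, see \cite[Theorem 11.1]{BB} and \cite[Section 2]{Han}.

\begin{itemize}
\item[(S1)] Given an invariant PSC metric and an orbit of codimension at least three, the complement of a small tube around the orbit has an invariant PSC metric which is a product near the new boundary. The metric is unchanged outside a prescribed neighborhood of the orbit.
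\item[(S2)] If two invariant PSC metrics on a closed manifold or orbifold $N$ are joined by a path of such metrics, then they are the boundary values of an invariant admissible metric on $N\times[0,1]$.
\end{itemize}

The metric in (S2) is obtained by running through the path slowly. Since (S1) is local and allows finite groups, it also applies at any point of a $3$-orbifold.

\begin{lemma}\label{L:surface}
Let $L$ be a closed connected $2$-orbifold with orbifold Euler characteristic $\chi(L)>0$. Then the space of positively curved metrics on $L$ is non-empty and path connected.
\end{lemma}

\begin{proof}
Consider the convex set of pairs $(h,\omega)$, where $h$ is a metric and $\omega$ is a positive $2$-form with integral $2\pi\chi(L)$. By the Gauss--Bonnet formula there is a unique $u$ with
\[
(\Delta_hu)\,dA_h=K_h\,dA_h-\omega,\qquad \int_Lu\,dA_h=0 .
\]
The metric $e^{2u}h$ has curvature form $\omega$ and depends smoothly on $(h,\omega)$. It equals $h$ when $K_h>0$ and $\omega=K_h\,dA_h$. So the space in question is the continuous image of a non-empty convex set.
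\end{proof}

\begin{lemma}\label{L:moves}
\begin{itemize}
\item[(a)] Suppose that two boundary components of a compact $3$-orbifold with an admissible metric are identified by an orientation reversing diffeomorphism. Then the resulting orbifold has an admissible metric.
\item[(b)] The existence of an admissible metric on a compact $3$-orbifold is not affected by removing a small ball around an interior point.
\end{itemize}
In particular, positivity is not affected by adding or forgetting balanced marked points, and a weighted space which is an orbifold is positive if and only if it has a PSC metric.
\end{lemma}

\begin{proof}
The boundary metrics are positively curved, so (a) follows from Lemma \ref{L:surface} and (S2). One direction of (b) is (S1). For the other, the removed ball is $D^3/F$ with $F\subset SO(3)$ finite. It has an admissible metric, induced by a hemisphere joined smoothly to a round cylinder. Now apply (a).
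\end{proof}

\subsection{Good orbifolds}

We need the following consequences of geometrization for a closed $3$-orbifold $O$.

\begin{itemize}
\item[(O1)] If $O$ contains no bad $2$-suborbifold, then it is finitely covered by a manifold \cite[Corollary 1.3]{BLP}. Conversely, a good orbifold contains no bad $2$-suborbifold.
\item[(O2)] If $O$ is good, it can be cut along finitely many disjoint spherical $2$-suborbifolds so that the pieces become irreducible after capping. Finite manifold covers of irreducible orbifolds are irreducible \cite[Chapter 3]{BMP}.
\item[(O3)] If $O$ is good and connected and $\piorb(O)$ is finite, then $O$ is the quotient of the round $S^3$ by a finite group of isometries \cite{Per,BLP,DL}.
\item[(O4)] A closed connected $3$-manifold with a PSC metric is a connected sum of spherical space forms and copies of $S^2\times S^1$ \cite{Per}.
\end{itemize}

The next statement is well known (compare \cite{KL}). We recall how it follows.

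\begin{proposition}\label{P:good}
A closed good $3$-orbifold $O$ has a PSC metric if and only if $\piorb(O)$ is virtually free.
\end{proposition}

\begin{proof}
If $O$ has a PSC metric, apply (O4) to a finite manifold cover.

Conversely, let $O_i$ be the capped pieces in (O2). Since $O$ is good, the groups of the spherical suborbifolds inject into $\piorb(O)$, and hence into the groups of the adjacent pieces. By van Kampen's theorem, each $O_i$ is good and $\piorb(O_i)$ embeds in $\piorb(O)$. A closed irreducible $3$-manifold with infinite fundamental group is aspherical, so its group is not virtually free. Therefore each $\piorb(O_i)$ is finite, and $O_i$ is spherical by (O3). Lemma \ref{L:moves} completes the proof.
\end{proof}

The procedure that defines $X^\flat$ in the introduction makes sense for any weighted space. It terminates, since each step decreases
\begin{equation}\label{E:complexity}
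c(X)=\sum_e\,(w(e)-1).
\end{equation}

\begin{lemma}\label{L:flat}
The space $X^\flat$ is a good minorant of $X$, and every good minorant $O$ of $X$ satisfies $O\le X^\flat$. In particular, $X^\flat$ is independent of all choices.
\end{lemma}

\begin{proof}
By construction $X^\flat$ has no unbalanced sphere. Small spheres around its marked points show that it is an orbifold, and it is good by (O1).

Let $O\le X$ be good. Suppose that $X'$ is obtained from $X$ in one step, using a sphere $S\cong S^2(m,n)$ with $m>n\ge1$, and let $e$ be the edge of weight $m$ that meets $S$. The sphere $S$ is not unbalanced in $O$, so the weight of $O$ along $e$ is at most $n$. Thus $O\le X'$, and the claim follows by iteration.
\end{proof}

\section{Reduction to the orbit space}\label{S:reduction}

In this section we extend B\'erard Bergery's criterion across the singular orbits.

Let $T=T^k$ act effectively, with finite isotropy groups, on a connected manifold $N$. An invariant metric $g$ is determined by a triple $(h,\theta,A)$. Here $h$ is the quotient metric on the orbifold $N/T$, $\theta$ is a connection form with values in $\R^k$, and $A$ is a function from $N/T$ to the positive definite $k\times k$ matrices:
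\[
g=h+\sum A_{ab}\,\theta^a\theta^b .
\]
Put $\varphi=\frac12\log\det A$. O'Neill's formulas give
\begin{equation}\label{E:oneill}
\Sc_g=\mathcal R(h,A)-\tfrac14|d\theta|_A^2,\qquad
\mathcal R(h,A)=\Sc_h-2\Delta_h\varphi-|\nabla\varphi|^2-\tfrac14|\nabla A|_A^2 .
\end{equation}
In an orthonormal frame $e_i$ of $h$, the last terms are
\[
|d\theta|^2_A=\sum_{i,j}A\big(d\theta(e_i,e_j),d\theta(e_i,e_j)\big),\qquad
|\nabla A|_A^2=\sum_i\tr\big((A^{-1}\nabla_{e_i}A)^2\big).
\]
Replacing $A$ by $\epsilon A$, for a constant $\epsilon>0$, leaves $\mathcal R$ unchanged and multiplies $|d\theta|^2_A$ by $\epsilon$.

\begin{lemma}\label{L:isotopy}
Suppose that $N$ is closed and $\dim N/T=2$. Then any two invariant PSC metrics on $N$ are joined by a path of such metrics. If there is one, then there is one with $A$ constant.
\end{lemma}

\begin{proof}
Let $(h,\theta,A)$ have positive scalar curvature. Then $\mathcal R(h,A)>0$, and $(h,\theta,\epsilon A)$ has positive scalar curvature for all $\epsilon\in(0,1]$. For $s\in[0,1]$ put
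\[
A_s=A^s,\qquad h_s=e^{2(1-s)\varphi}h .
\]
The positive definite matrices form a Hadamard manifold for the metric $\tr((A^{-1}dA)^2)$. The map $A\mapsto A^s$ is the geodesic contraction towards the identity matrix, so it is $1$-Lipschitz. Since $\frac12\log\det A_s=s\varphi$, the conformal change formula in dimension two gives
\[
e^{2(1-s)\varphi}\,\mathcal R(h_s,A_s)=\Sc_h-2\Delta_h\varphi-s^2|\nabla\varphi|^2-\tfrac14|\nabla A_s|^2_{A_s}\ \ge\ \mathcal R(h,A)>0,
\]
where the norms are taken with respect to $h$. For small $\epsilon$, all the metrics $(h_s,\theta,\epsilon A_s)$ therefore have positive scalar curvature.

We have joined the given metric to $(h_0,\theta,\epsilon I)$, where $h_0$ is positively curved. Two metrics of this form are joined by first decreasing $\epsilon$, and then using Lemma \ref{L:surface} on the base and linear interpolation of the connections.
\end{proof}

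\begin{proposition}\label{P:reduction}
Under the hypotheses of Lemma \ref{L:orbit}, $M$ has an invariant PSC metric if and only if the weighted space $X=M/T$ is positive.
\end{proposition}

\begin{proof}
Let $M_0$ be the complement of small open tubes around the orbits with infinite isotropy. The orbifold $X_0=M_0/T$ is $X^\circ$ with the balls around the triple points filled in. By Lemma \ref{L:moves}, $X$ is positive if and only if $X_0$ has an admissible metric. Each component of $\partial M_0$ has the form $T\times_HS^3$, and Lemma \ref{L:isotopy} applies to it.

Suppose that $M$ has an invariant PSC metric. By (S1), $M_0$ has an invariant admissible metric $g=(h,\theta,A)$. By Lemma \ref{L:isotopy} and (S2), we may assume that $A$ is constant near each boundary component. Then $e^{\varphi}h$ is a product near $\partial X_0$. Since $\dim X_0=3$, formula \eqref{E:oneill} gives
\[
e^{\varphi}\,\Sc_{e^{\varphi}h}=\Sc_h-2\Delta_h\varphi-\tfrac12|\nabla\varphi|^2\ \ge\ \Sc_g>0 .
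\]
So $X$ is positive.

Conversely, let $h$ be an admissible metric on $X_0$. Lift its collar to an invariant collar of $\partial M_0$, and choose a connection $\theta$ which is pulled back from $\partial M_0$ near the boundary. By \eqref{E:oneill}, the metric $(h,\theta,\epsilon I)$ is admissible for small $\epsilon$.

Each removed tube is a bundle $T\times_HD^4\to T/H$. Give it an invariant submersion metric with totally geodesic fibers, isometric to a rotationally symmetric admissible $D^4$. This metric is admissible once the fibers are scaled down. By Lemma \ref{L:isotopy} and (S2), the tubes can be glued to $M_0$ with an invariant PSC metric.
\end{proof}

\begin{remark}\label{R:low}
Suppose that a torus $T$ acts with cohomogeneity at most $2$, and that no circle subgroup has a fixed component of codimension two. The dimension count in Lemma \ref{L:orbit} shows that all isotropy groups are finite. Integrating \eqref{E:oneill} shows that an invariant PSC metric can exist only if $\dim M/T=2$ and $\chi(M/T)>0$. By Lemma \ref{L:surface} and \eqref{E:oneill}, this condition is also sufficient.
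\end{remark}

\section{Changing the weights}\label{S:weights}

\subsection{Lowering weights}

\begin{lemma}\label{L:lower}
If $X$ is positive and $X'\le X$, then $X'$ is positive.
\end{lemma}

\begin{proof}
After adding balanced marked points, we may assume that $X$ and $X'$ have the same vertices. It is then enough to lower the weight of one edge from $m$ to $m'$, where $1\le m'<m$. Let $K$ be the corresponding component of the singular set of $X^\circ$, and let $g$ be an admissible metric with $\Sc_g\ge\sigma>0$.

\medskip
\noindent{\bf Step 1: the metric near $K$.}
In an orbifold chart, $K$ is the fixed set of a rotation, so it is a geodesic. Take Fermi coordinates with respect to a parallel normal frame. Let $t$ be arclength on $K$, let $r$ be the distance to $K$, and let $\vartheta\in\R/\frac{2\pi}{m}\Z$ be the angle. Then
\begin{equation}\label{E:fermi}
g=dr^2+g_r,\qquad g_r=(1+r^2a_1)\,dt^2+2r^3a_2\,dt\,d\vartheta+r^2(1+r^2a_3)\,d\vartheta^2,
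\end{equation}
where the $a_i$ are smooth functions of $(r,\vartheta,t)$ up to $r=0$. If $K$ is a circle, these coordinates close up after a constant rotation in $\vartheta$.

In the coordinates $(r\vartheta,t)$ on a level set of $r$, the coefficients of $g_r$ are $\delta_{ij}+O(r^2)$, and their first and second derivatives are bounded independently of $r$. Hence, for small $r$,
\[
|\Sc_{g_r}|\le C,\qquad H:=\tfrac12\tr(g_r^{-1}\partial_rg_r)\ge\frac1{2r}.
\]

\medskip
\noindent{\bf Step 2: opening the cone angle.}
Fix a smooth even function $\Psi$ with
\[
\Psi(0)=m'/m,\qquad \Psi''(0)>0,\qquad \Psi'>0\ \text{on }(0,1),\qquad \Psi=1\ \text{on }[1,\infty).
\]
For small $\delta>0$ put $\psi(r)=\Psi(r/\delta)$, and let $\tilde g=\psi^2dr^2+g_r$. This metric equals $g$ for $r\ge\delta$. It is a product near $\partial X^\circ$, because $r$ is independent of the collar variable there.

If $\mathrm{II}$ is the second fundamental form of the level sets of $r$ in the metric $g$, then
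\[
\Sc_g=\Sc_{g_r}-2\partial_rH-H^2-|\mathrm{II}|^2 .
\]
Passing to $\tilde g$ divides both the unit normal and the shape operator by $\psi$. Therefore
\begin{equation}\label{E:lapse}
\psi^2\Sc_{\tilde g}=\Sc_g-(1-\psi^2)\Sc_{g_r}+2H\,\frac{\psi'}{\psi}.
\end{equation}
Choose $s_0\in(0,1)$ such that $C(1-\Psi^2)\le\sigma/2$ on $[s_0,\infty)$. For $r\ge s_0\delta$, the right side of \eqref{E:lapse} is at least $\sigma/2$. On $(0,s_0]$ we have $\Psi'(s)\ge\kappa s$ for some $\kappa>0$. So for $0<r\le s_0\delta$ the right side is at least $\sigma-C+\kappa\delta^{-2}$. Fixing $\delta$ small, we obtain $\Sc_{\tilde g}\ge\sigma/2$ away from $K$.

\medskip
\noindent{\bf Step 3: smoothing.}
Put $\tilde r=(m'/m)r$ and $\tilde\vartheta=(m/m')\vartheta\in\R/\frac{2\pi}{m'}\Z$. These are polar coordinates for an orbifold chart with group $\Z_{m'}$. By \eqref{E:fermi} and the evenness of $\Psi$, the Cartesian components of
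\[
\tilde g-\big(d\tilde r^2+\tilde r^2d\tilde\vartheta^2+dt^2\big)
\]
have the form $\tilde r^2f(\tilde r,\tilde\vartheta,t)$ with $f$ smooth. Thus $\tilde g$ is a $C^{1,1}$ metric on $(X')^\circ$, with scalar curvature at least $\sigma/2$ almost everywhere.

Mollify $\tilde g$ in finitely many linear orbifold charts with a radial kernel, and patch the results with a partition of unity. Near the boundary use product charts, extended as cylinders, and cutoff functions independent of the collar variable. The resulting smooth metrics $g_\epsilon$ are products near the boundary. They converge to $\tilde g$ in $C^1$, with bounded second derivatives. Scalar curvature is affine in the second derivatives of the metric, with coefficients that depend continuously on its $1$-jet. Hence $\Sc_{g_\epsilon}$ differs by a uniform $o(1)$ from a convex combination of mollifications of $\Sc_{\tilde g}$. It is positive for small $\epsilon$.
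\end{proof}

\subsection{Raising weights}

\begin{lemma}\label{L:raise}
Let $p$ be a marked point of $X$ with link $S^2(m,n)$, where $m>n\ge1$. Let $e$ be the edge of weight $m$ at $p$, and let $X'$ be obtained by changing the weight of $e$ to $n$. If $X'$ is positive, then so is $X$.
\end{lemma}

\begin{proof}
Since $m\ne n$, the other endpoint $q$ of $e$ is different from $p$. Let $L$ and $L'$ be the links of $q$ in $X$ and in $X'$. We have $\chi(L)>0$, so $L\times[0,1]$ has an admissible product metric by Lemma \ref{L:surface}. In other words, the suspension of $L$ is a positive weighted space.

One edge of the suspension corresponds to $e$. Mark its midpoint, and lower the weight of one half of it from $m$ to $n$. By Lemma \ref{L:lower}, the resulting weighted space $Z$ is positive. The three boundary components of $Z^\circ$ are $L$, $L'$ and $S^2(m,n)$.

The point $p$ is balanced in $X'$, and we forget it. In $X$, an ambient isotopy supported near $e$ slides $p$ along $e$ into a small ball $B$ around $q$. This shortens $e$, and lengthens the edge of weight $n$ at $p$ if there is one. Afterwards $X$ agrees with $X'$ outside $B$, while $X^\circ\cap B$ is a copy of $Z^\circ$. Thus
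\[
X^\circ\cong (X')^\circ\cup_{L'}Z^\circ ,
\]
and Lemma \ref{L:moves}(a) shows that $X$ is positive.
\end{proof}

\section{Proof of the main theorem}\label{S:proof}

\begin{theorem}\label{T:weighted}
For a weighted space $X$, the following are equivalent:
\begin{itemize}
\item[(a)] $X$ is positive;
\item[(b)] $\piorb(X^\flat)$ is virtually free;
\item[(c)] every good minorant of $X$ has virtually free fundamental group.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma \ref{L:lower} and Proposition \ref{P:good}, every good minorant of a positive space has virtually free fundamental group. This gives (a)$\Rightarrow$(b). If (b) holds, then $X^\flat$ is positive by Proposition \ref{P:good}. The same observation and Lemma \ref{L:flat} then give (c).

We prove (c)$\Rightarrow$(a) by induction on the number $c(X)$ in \eqref{E:complexity}. If $c(X)=0$, then $X$ is a manifold and Proposition \ref{P:good} applies.

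\medskip
\noindent{\bf Step 1: reduction to bad orbifolds.}
Suppose that $X$ has an unbalanced marked point, and let $X'$ be as in Lemma \ref{L:raise}. Then $c(X')<c(X)$, and $X'$ satisfies (c) because $X'\le X$. So $X'$ is positive by induction, and $X$ is positive by Lemma \ref{L:raise}.

We may therefore assume that $X$ is an orbifold. We forget all its marked points, which does not increase $c(X)$. Every edge of weight at least $3$ is now a circle, since the only vertices are triple points. If $X$ is good, it is positive by (c) and Proposition \ref{P:good}. Otherwise (O1) gives an unbalanced sphere $S\cong S^2(m,n)$ with $m>n\ge1$. Let $e$ be the edge of weight $m$ that meets $S$.

\medskip
\noindent{\bf Step 2: cutting along $S$.}
Cut $X$ along $S$ and cone off the two new boundary spheres. We obtain a weighted space $Y$ with two marked points $p_\pm$, both with link $S^2(m,n)$. Let $Y'$ be obtained from $Y$ by giving weight $n$ to the one or two edges that come from $e$, and then forgetting $p_\pm$. By one or two applications of Lemma \ref{L:raise}, followed by Lemma \ref{L:moves}(a),
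\[
Y'\text{ positive}\ \Longrightarrow\ Y\text{ positive}\ \Longrightarrow\ X\text{ positive}.
\]

If $n=1$, the edge $e$ has been erased in $Y'$. If $n\ge2$, then $m\ge3$ and $e$ is a circle that meets $S$ once. In $Y$ it becomes a single arc from $p_+$ to $p_-$. In $Y'$ this arc merges with the edge of weight $n$ that was cut, and together they form one edge of weight $n$. In both cases $c(Y')=c(X)-(m-1)$. So it remains to verify (c) for $Y'$.

\medskip
\noindent{\bf Step 3: good minorants of $Y'$.}
Let $Q$ be a good minorant of $Y'$, and let $S^2(d_\pm,d_\pm)$ be the links of $p_\pm$ in $Q$. We claim that $d_+=d_-$. If $n=1$, both numbers equal $1$. If $n\ge2$, both equal the weight of $Q$ along the arc that comes from $e$.

Write $d$ for the common value. We can remove the two cones from $Q$ and reglue along $S$, which gives a minorant $\widehat Q$ of $X$. The group $\Z_d=\piorb(S^2(d,d))$ injects on both sides, since $Q$ is good. By van Kampen's theorem, the group of the component of $\widehat Q$ containing $S$ is an amalgamated product or an HNN extension over $\Z_d$. Consequently the group of each component of $Q$ embeds in the group of a component of $\widehat Q$.

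In particular, all local groups of $\widehat Q$ inject, so $\widehat Q$ is good. By condition (c) for $X$, its fundamental group is virtually free. Subgroups of virtually free groups are virtually free, so the same holds for $Q$. This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In case (i) an invariant PSC metric exists by \cite{LY}, and in case (ii) by \cite[Theorem 1.1]{Wie}. If neither case holds, then $X=M/G$ is a weighted space by Lemma \ref{L:orbit}, and the assertion follows from Proposition \ref{P:reduction} and Theorem \ref{T:weighted}.
\end{proof}

\begin{corollary}\label{C:flat}
In the setting of Theorem \ref{T:main}, suppose that none of {\rm (i)--(iii)} holds. Then every invariant metric with nonnegative scalar curvature is flat.
\end{corollary}

\begin{proof}
Ricci flow preserves invariance. By the strong maximum principle, it immediately makes the scalar curvature positive unless the initial metric is Ricci flat. So the metric is Ricci flat, and its Killing fields are parallel by Bochner's theorem. Locally it is then the product of a Euclidean space and a Ricci flat $3$-manifold, and hence it is flat.
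\end{proof}

\section{Circle actions on four-manifolds}\label{S:four}

Finite subgroups of the circle are cyclic, so the orbit space of a circle action has no triple points. The graph $\Gamma$ consists of points, arcs and closed curves. Let $\Lambda\subset\Gamma$ be the link formed by the closed curves, and give each component of $\Lambda$ the least weight that occurs on it.

\begin{corollary}\label{C:four}
Let $S^1$ act effectively, with no fixed surface, on a closed connected orientable $4$-manifold $M$.
\begin{itemize}
\item[(a)] If $\Lambda$ is empty, then $M$ has an invariant PSC metric if and only if the $3$-manifold $M/S^1$ has a PSC metric.
\item[(b)] If $M$ is simply connected, then it has an invariant PSC metric if and only if the orbifold $(S^3,\Lambda)$ has virtually free fundamental group.
\end{itemize}
\end{corollary}

\begin{proof}
Using small spheres around the fixed points, we erase the arcs of $\Gamma$ and reduce the weight of each closed curve to its minimum. This leaves the orbifold with singular set $\Lambda$, which proves (a).

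In (b) the orbit space is simply connected, because the orbits are connected. It is therefore $S^3$ by \cite{Per}. A transverse sphere in $S^3$ meets each component of $\Lambda$ an even number of times, so it is not unbalanced. Hence $X^\flat=(S^3,\Lambda)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:sphere}]
Here $X^\flat$ is $S^3$ with singular set $K$ of weight $m$. It is finitely covered by the $m$-fold cyclic branched cover $\Sigma_m(K)$, which is the connected sum of the manifolds $\Sigma_m(K_i)$ over the prime summands $K_i$ of $K$. Each $\Sigma_m(K_i)$ is irreducible by (O2). As in Proposition \ref{P:good}, the group $\pi_1(\Sigma_m(K))$ is thus virtually free if and only if every $\Sigma_m(K_i)$ is spherical. The list for $m\ge3$ is taken from Dunbar's classification \cite{Dun} of spherical orbifolds with underlying space $S^3$.
\end{proof}

\begin{remark}
Even for actions without fixed points, $\piorb(X^\flat)$ cannot be replaced by $\piorb(X)$. In $S^2\times S^1$ take two circles $\{x_i\}\times S^1$ with coprime weights $6\le m<n$, and tie a trefoil in one of them. Let $X$ be the resulting orbifold. The orbifold complex line bundle with a section vanishing transversely along the two circles has a smooth unit circle bundle $M$, and $M/S^1=X$. The two meridians are conjugate up to inversion, and their orders divide $m$ and $n$. So both are trivial and $\piorb(X)=\Z$. In $X^\flat$, however, both circles have weight $m$, and $\piorb(X^\flat)$ contains the fundamental group of the $m$-fold cyclic branched cover of the trefoil. This cover is aspherical, so $M$ has no invariant PSC metric.
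\end{remark}

\end{document}
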